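\documentclass[reqno,a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\newtheorem{problem}{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Monodromy groups of rational surface singularities]{Smoothing components of rational surface singularities and their monodromy groups}
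\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finite group is the monodromy group of a smoothing component of a rational surface singularity. In particular, the description of monodromy groups as reflection groups, which holds for Artin components and for quotient singularities, does not extend to all rational singularities. We construct the components from picture deformations parameterized by the cone over a curve of higher genus. As an application, we obtain components whose Milnor lattices contain arbitrarily large root lattices although no fiber has a rational double point.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Each irreducible component of the deformation space of a rational surface singularity carries a finite group, namely its monodromy group on the homology of the Milnor fiber. In the classical cases this group is a product of Weyl groups. In this paper we determine which groups occur in general: all finite groups do.

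We work with singularities with reduced fundamental cycle. By de Jong and van Straten~\cite{dJvS-1994,dJvS-1998}, their deformations are given by deformations of smooth plane curves with marked points, and the monodromy permutes the marked points. See Section~\ref{section:pictures}.

Given a finite permutation group $G$, we construct a family of such curves in which $n$ marked points are permuted by $G$ and all the others are fixed. See Sections~\ref{section:identities}--\ref{section:construction}. This family fills only a small part of the component containing it. The main step is to show that the whole component has no further monodromy. See Section~\ref{section:monodromy}.

We now describe the problem and the results in more detail.

\subsection{Monodromy groups of smoothing components}

Let $X$ be a rational surface singularity and let $S$ be an irreducible component of its reduced miniversal deformation space $\Def(X)$. The locus $S^{\circ} \subset S$ of smooth fibers is open and dense. Let $M$ be the corresponding Milnor fiber. The \emph{monodromy group} $\Gamma(S)$ is the image of
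\begin{equation*}
\pi_1(S^{\circ}) \to \Aut H_2(M;\ZZ).
\end{equation*}
It is finite because the intersection form of $M$ is negative definite.

For a rational double point, $\Gamma(S)$ is the Weyl group of the same type; Brieskorn~\cite{Brieskorn-1971}. For the Artin component of any rational singularity, it is the product of the Weyl groups of the configurations of $(-2)$-curves; Artin~\cite{Artin-1974}, Lipman~\cite{Lipman-1979}, Wahl~\cite{Wahl-1979}. Behnke and Christophersen~\cite{BC-1994} proved that it is a reflection group for every component of a quotient singularity, by refining the P-resolutions of Koll\'ar and Shepherd-Barron~\cite{KSB-1988}. These results lead to the following problem. Compare the survey of Riemenschneider~\cite{Riemenschneider-1992} and the discussion of monodromy in de Jong--van Straten~\cite[\S5.3]{dJvS-1998}.

\begin{problem}\label{problem:main}
Is $\Gamma(S)$ a reflection group for every component $S$ of every rational surface singularity? If not, which finite groups occur?
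\end{problem}

Koll\'ar~\cite{Kollar-1991} proposed an extension of P-resolutions to all rational singularities. Recently Park and Shin~\cite{PS-2026} disproved the finite generation conjecture on which that proposal rests. They also gave equations for the smoothing components and computed the intersection forms of the Milnor fibers. To our knowledge, the possible groups $\Gamma(S)$ have not been determined, and we know of no earlier example in which $\Gamma(S)$ is not isomorphic to a Coxeter group. We prove:

\begin{maintheorem}[Theorem~\ref{theorem:monodromy}]\label{maintheorem:A}
Let $n \ge 2$ and let $G \subset \Sn$ be a subgroup with no fixed point in $\{1,\dotsc,n\}$. There are a rational surface singularity $X$ with reduced fundamental cycle and a component $S$ of $\Def(X)$ such that
\begin{equation*}
\Gamma(S) \cong G.
\end{equation*}
As a representation of $G$, the space $H_2(M;\QQ)$ is the direct sum of $\{v \in \QQ^n \mid \sum v_j=0\}$ and a trivial representation.
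\end{maintheorem}

The regular action gives every nontrivial finite group, and the trivial group occurs for the cone over the twisted cubic. An element of $G$ acts as a reflection only if it is a transposition. So for the regular action of a group of order at least three, $\Gamma(S)$ contains no reflection at all. This answers Problem~\ref{problem:main}.

The description of Milnor fibers in de Jong--van Straten~\cite[\S5]{dJvS-1998} implies that, for reduced fundamental cycle, $H_2(M;\QQ)$ is always a permutation representation up to trivial summands. By Theorem~\ref{maintheorem:A}, every permutation representation occurs in this sense.

\subsection{Roots that are not vanishing cycles}

In the classical cases the monodromy is generated by Picard--Lefschetz transformations around nodal fibers. Our components behave in the opposite way.

\begin{maintheorem}[Theorem~\ref{theorem:extension}, Corollary~\ref{corollary:no-RDP}]
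For the component $S$ in Theorem~\ref{maintheorem:A}, the local system $H_2(M;\ZZ)$ on $S^{\circ}$ extends to a resolution of $S$. Every one-parameter smoothing on $S$ has trivial monodromy on $H_2(M;\ZZ)$. The Milnor lattice contains the root lattice $A_{n-1}$, but no fiber over $S$ has a rational double point.
\end{maintheorem}

\subsection{How to prescribe the monodromy}

We start with an unramified $G$-covering $\widetilde{Z} \to Z$ of projective curves and a polynomial $h$ over $Z$ whose roots are permuted by $G$. We then encode $Z$ and $h$ by incidences among graphs of polynomials. The idea of encoding equations by incidences goes back to von Staudt and underlies the universality theorems of Mn\"ev~\cite{Mnev-1988} and Vakil~\cite{Vakil-2006}. Line configurations were applied to smoothing components by de Jong and van Straten~\cite[\S6]{dJvS-1998}.

There are two difficulties. First, the curves over a general point of $S$ are arbitrary holomorphic graphs, so the encoded equations hold only approximately. Second, two roots of $h$ must collide somewhere on the complete curve $Z$. An unprotected collision gives a node, and hence a reflection. We deal with both by using only identities between \emph{products} of differences of marked points. Such identities hold on all of $S$ up to units; Lemma~\ref{lemma:relation}. They keep the order of two colliding roots under control at the scale of the collision. A connectedness argument then bounds the monodromy group. The resulting singularities have large multiplicity, which we do not try to minimize.

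\subsection{Organization}

In Section~\ref{section:pictures} we set up picture deformations over bases of any dimension. In Section~\ref{section:identities} we attach to $G$ a finite list of identities, and in Section~\ref{section:construction} we realize them by a picture deformation. We compute the monodromy group in Section~\ref{section:monodromy}. Section~\ref{section:arcs} treats one-parameter smoothings and vanishing cycles.

\subsection*{Notations}

We work over $\CC$ and use the same letter for a germ and a small good representative of it. For holomorphic germs $\phi$ and $\phi'$, we write
\begin{equation*}
\phi \sim \phi'
\end{equation*}
if $\phi=U\phi'$ for a unit $U$ whose value at the origin is $1$.

We use openness of versality in the following form; see Flenner~\cite{Flenner-1981}. The germ of the miniversal base at a nearby point is the product of a smooth germ and the miniversal bases of the singular points of the fiber. In particular $S^{\circ}$ is smooth.

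\section{Picture deformations of graphs}\label{section:pictures}

We present the part of the theory of de Jong and van Straten~\cite{dJvS-1994,dJvS-1998} that we need. We include proofs because we use it over bases of arbitrary dimension. In this section $T$ is a normal germ and $I$ is a finite set with at least two elements.

\subsection{Decorated arrangements}

\begin{definition}\label{definition:arrangement}
A \emph{decorated arrangement} $(f,d)$ over $T$ consists of germs $f_i(x,t)$ and $d_i(x,t)$ in $\OO_{\CC \times T,0}$, for $i \in I$, such that
\begin{enumerate}
\item $f_i(0,0)=0$ and $d_i(x,0)$ is not identically zero,
\item for $i \neq j$, we have $d_i=(f_i-f_j)c_{ij}$ for a holomorphic germ $c_{ij}$ vanishing at the origin.
\end{enumerate}
We denote by $C_i$ the graph $y=f_i(x,t)$.
\end{definition}

Let $\mathcal{X}(f,d)$ be the space over $\CC \times T$ with coordinates $y$ and $w_i$ ($i \in I$) defined by
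\begin{equation}\label{equation:surface}
(y-f_i)w_i=d_i, \qquad w_iw_j+c_{ji}w_i+c_{ij}w_j=0 \quad (i \neq j).
\end{equation}
Its fiber over the origin of $\CC \times T$ is the union $L$ of the coordinate axes in $\CC^{|I|+1}$.

\begin{proposition}\label{proposition:rational}
The space $\mathcal{X}(f,d)$ is flat over $\CC \times T$. Its fiber $X$ over $0 \in T$ is a rational surface singularity with reduced fundamental cycle.
\end{proposition}

\begin{proof}
Modulo \eqref{equation:surface}, the polynomial ring in $y$ and the $w_i$ is spanned over the domain $\OO_{\CC \times T,0}$ by $1$ and the powers of the single variables. The rational functions $w_i=d_i/(y-f_i)$ satisfy \eqref{equation:surface}, and they have distinct poles. So these monomials are linearly independent, which gives flatness.

Hence $X$ is Cohen--Macaulay. The fibers of $x \colon X \to \CC$ over $x \neq 0$ are punctured lines, and $L$ is smooth away from the origin. So $X$ is normal. A normal surface singularity with a hyperplane section $L$ is rational with reduced fundamental cycle; Koll\'ar~\cite[\S3.4]{Kollar-1985}.
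\end{proof}

In the terminology of \cite{dJvS-1998}, $X$ is the sandwiched singularity of the curve $\bigcup C_i$ decorated by the orders of the $d_i(x,0)$.

\begin{example}\label{example:Artin}
Let $h=x^n+t_1x^{n-1}+\dotsb+t_n$. For $i=1,2,3$, put $f_i=(i-1)h$ and $d_i=(x-t_{n+i})h$. Then $X$ is the cyclic quotient singularity whose resolution is a chain of $n-1$ curves of self-intersection $-2$ followed by one of self-intersection $-4$.
\end{example}

\subsection{Extension to larger bases}

\begin{proposition}\label{proposition:extension}
Let $T_0 \subset T$ be a closed embedding of normal germs and let $(f,d)$ be a decorated arrangement over $T_0$. Let $\mathcal{X} \to T$ be a deformation of $X$ whose restriction to $T_0$ is $\mathcal{X}(f,d)$. Then $(f,d)$ extends to a decorated arrangement over $T$ that defines $\mathcal{X}$.
\end{proposition}

\begin{proof}
Write $z_i$ for the coordinates on the axes of $L$, and consider the equations
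\begin{equation}\label{equation:normal-form}
z_iz_j=\alpha_{ij}z_i+\alpha_{ji}z_j+\beta_{ij} \quad (i \neq j).
\end{equation}
Let $B$ be the germ at zero of the space of coefficients for which the different reductions of each $z_iz_jz_k$ to a polynomial of degree at most one agree. By Buchberger's criterion, \eqref{equation:normal-form} is a flat deformation of $L$ over $B$. We claim that it is versal.

Consider a small extension of Artin algebras with kernel $J$, and a deformation of $L$ that has the form \eqref{equation:normal-form} modulo $J$. After lifting the coordinates and the coefficients, \eqref{equation:normal-form} holds up to errors $g_{ij} \in J \otimes \OO_L$. We absorb into the coefficients the constant term of $g_{ij}$ and its linear terms in $z_i$ and $z_j$. Computing $z_iz_jz_k$ in two ways shows that $z_kg_{ij}-z_jg_{ik}$ has degree at most one. So $g_{ij}$ contains no power of $z_k$ for $k \neq i,j$. That is,
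\begin{equation*}
g_{ij}=z_i^2\phi_{ij}(z_i)+z_j^2\phi_{ji}(z_j).
\end{equation*}
Replacing each $z_j$ by $z_j-\sum_{i \neq j}z_i\phi_{ij}(z_i)$ removes the errors. Thus the family is formally versal. For an isolated singularity, formal versality implies versality, including the extension of classifying maps from closed subgerms; Flenner~\cite[Satz~5.2]{Flenner-1981}, see also \cite[\S II.1.3]{GLS-2007}. This proves the claim.

Now extend the function $x$ from $\mathcal{X}(f,d)$ to $\mathcal{X}$. Since $x$ is not a zero divisor on $X$, the map $\mathcal{X} \to \CC \times T$ is a flat deformation of $L$. By the claim, the map $\CC \times T_0 \to B$ given by \eqref{equation:surface} extends to a map $\CC \times T \to B$ that induces $\mathcal{X}$. After translating each $w_i$ by a function vanishing over $T_0$, the equations of $\mathcal{X}$ read
\begin{equation*}
(y-f_i)w_i=d_i, \qquad w_iw_j+c_{ji}w_i+c_{ij}w_j=\beta_{ij},
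\end{equation*}
where $f_i$, $d_i$, $c_{ij}$ extend the given germs. Computing $yw_iw_j$ in two ways gives $(f_i-f_j)w_iw_j=d_jw_i-d_iw_j$. Comparing coefficients, we get $d_i=(f_i-f_j)c_{ij}$ and $(f_i-f_j)\beta_{ij}=0$. Hence $\beta_{ij}=0$.
\end{proof}

\subsection{Marked points and Milnor fibers}

Fix a small disk $D \subset \CC$, and then shrink $T$ so that no $d_i$ vanishes on $\partial D \times T$.

\begin{definition}
Let $T^{\circ}$ be the set of $t \in T$ for which every $d_i(\cdot,t)$ has only simple zeros in $D$. We call $(f,d)$ a \emph{picture deformation} if $T^{\circ}$ is not empty. For $t \in T^{\circ}$, the \emph{marked points} are the points $(\xi,f_i(\xi,t)) \in D \times \CC$ with $d_i(\xi,t)=0$.
\end{definition}

The difference $f_i-f_j$ divides both $d_i$ and $d_j$. So over $T^{\circ}$ the graphs $C_i$ and $C_j$ meet transversally and only at marked points, and each intersection point stays marked on both graphs when $t$ moves. Therefore the marked points form a finite covering of $T^{\circ}$, and the set of graphs through a marked point is locally constant.

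\begin{proposition}[{cf.~de Jong--van Straten~\cite[\S5]{dJvS-1998}}]\label{proposition:Milnor-fiber}
The fibers of $\mathcal{X}(f,d)$ over $T^{\circ}$ are smooth. There is an exact sequence of local systems on $T^{\circ}$
\begin{equation}\label{equation:homology}
0 \to H_2(M;\ZZ) \to \bigoplus_{P}\ZZ E_P \to \ZZ^I,
\end{equation}
where $P$ runs over the marked points and $E_P$ maps to the indicator vector of $\{i \mid P \in C_i\}$. The classes $E_P$ are orthogonal and have square $-1$.
\end{proposition}

\begin{proof}
For $t \in T^{\circ}$, let $N_t$ be the blow-up of $D \times \CC$ at the marked points, with exceptional curves $E_P$. Let $M_t$ be the complement of the strict transforms $\widetilde{C}_i$, which are disjoint disks. The function $w_i=d_i/(y-f_i)$ has a simple pole along $\widetilde{C}_i$ and no other pole. So $(x,y,w)$ maps $M_t$ to the surface defined by \eqref{equation:surface}.

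Each fiber of $M_t \to D$ is a reduced tree of rational curves with $|I|+1$ smooth points removed, at least one from each component. Each of the functions $y$ and $w_i$ has a simple pole at its own puncture and no other pole. By Riemann--Roch, $1$ and the powers of these functions form a basis of the coordinate ring of the fiber. Hence the map is an isomorphism on every fiber. Both sides are flat over $D$, so it is an isomorphism.

The coefficients of \eqref{equation:surface} are small, and the quadratic terms define the cone $L$. So these fibers are transverse to all spheres in the $(y,w)$-space whose radius exceeds a fixed small number. Thus $M_t$ is the Milnor fiber up to a collar, uniformly in $t$. Finally, \eqref{equation:homology} is the exact sequence of the pair $(N_t,M_t)$, because $H_k(N_t,M_t) \cong \bigoplus_i H_{k-2}(\widetilde{C}_i)$.
\end{proof}

\begin{example}[Continued from Example~\ref{example:Artin}]
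The $n$ roots of $h$ give $n$ marked points lying on all three graphs, and each graph has one more marked point. The Milnor number is $n$ and the monodromy group is $\Sn$, the Weyl group of the chain of $(-2)$-curves.
\end{example}

\subsection{Multiplicative relations}

Let $\Gamma_T$ be the monodromy group of the covering of marked points. The associated Galois covering of $T^{\circ}$ extends to a finite map of normal germs $\widetilde{T} \to T$. Each marked point $P$ has a holomorphic $x$-coordinate $\xi_P$ on $\widetilde{T}$, which vanishes at the origin. We denote by $\widetilde{T}^{\circ}$ the preimage of $T^{\circ}$.

\begin{lemma}\label{lemma:relation}
Suppose that $0 \in I$ and $f_0=0$. Suppose that $f_i(x,0)=\gamma_ix^k$ and $f_j(x,0)=\gamma_jx^k$ with $\gamma_i,\gamma_j \in \CC^{\ast}$. Then for every marked point $Q \in C_i \cap C_j$ we have
\begin{equation*}
\gamma_i\prod_{P \in C_0 \cap C_i}(\xi_Q-\xi_P) \sim \gamma_j\prod_{P \in C_0 \cap C_j}(\xi_Q-\xi_P).
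\end{equation*}
\end{lemma}

\begin{proof}
By Weierstrass preparation, $f_i \sim \gamma_i\prod_{P \in C_0 \cap C_i}(x-\xi_P)$ on $\CC \times \widetilde{T}$, and likewise for $f_j$. Substitute $x=\xi_Q$.
\end{proof}

\section{From finite groups to identities}\label{section:identities}

From now on we fix $n \ge 2$ and a subgroup $G \subset \Sn$ with no fixed point.

\subsection{A polynomial with Galois group $G$}

Choose a smooth projective curve $Z$ of genus $g \ge 2$ and a surjection $\pi_1(Z) \to G$. Let $\widetilde{Z} \to Z$ be the corresponding connected unramified covering. Let $\mathcal{M}$ be a line bundle on $Z$ of sufficiently large degree. Then $\mathcal{M}$ embeds $Z$ as a projectively normal curve cut out by quadrics; Mumford~\cite{Mumford-1970}. Put
\begin{equation*}
\mathcal{L}=\mathcal{M}^{2}, \qquad R=\bigoplus_{m \ge 0}R_m, \qquad R_m=H^0(Z,\mathcal{L}^m).
\end{equation*}
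We grade $R[x]$ by $\deg x=1$. We also write $\mathcal{L}$ for its pull-back to a covering of $Z$.

A section of $\mathcal{L}$ on the $n$-sheeted covering $\widetilde{Z} \times_G \{1,\dotsc,n\}$ is the same as a tuple
\begin{equation*}
x_1,\dotsc,x_n \in H^0(\widetilde{Z},\mathcal{L})
\end{equation*}
that is permuted by $G$ in the given way. We choose a general one. Since $\deg\mathcal{L}$ is large, the values and first derivatives of $x_1,\dotsc,x_n$ at any point of $\widetilde{Z}$ can be prescribed independently. A condition of codimension two is therefore avoided along the whole curve, and we have:
\begin{enumerate}
\item[(H)] No three of the $x_j$ agree at any point, and $x_i-x_j$ has only simple zeros for $i \neq j$.
\end{enumerate}
As $G$ has no fixed point, no $x_j$ belongs to $R_1$. We put
\begin{equation*}
h=\prod_{j=1}^{n}(x-x_j) \in R[x].
\end{equation*}

\begin{definition}
A \emph{collision} is a pair $\kappa=(z_{\kappa},c_{\kappa})$ of a point $z_{\kappa} \in Z$ and a double root $c_{\kappa} \in \mathcal{L}|_{z_{\kappa}}$ of $h$ over it. We denote the finite set of collisions by $\mathcal{K}$.
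\end{definition}

\subsection{Products of linear forms}

\begin{lemma}\label{lemma:factorization}
Let $\phi$ be a rational section of a power of $\mathcal{L}$ with neither a zero nor a pole at $z \in Z$. Then
\begin{equation*}
\phi\prod_j A_j=\prod_j B_j
\end{equation*}
for two nonempty finite lists of elements $A_j,B_j \in R_1$ that do not vanish at $z$.
\end{lemma}

\begin{proof}
After dividing by a power of an element of $R_1$, we may assume that $\phi$ is a rational function. All divisors below are supported away from $z$. Let $N$ be the group of such divisors modulo the divisors of the functions $B/A$, where $A,B \in R_1$ do not vanish at $z$. We have to show that $\operatorname{div}\phi=0$ in $N$.

Let $E$ and $E'$ be linearly equivalent effective divisors of degree at most $2g+1$. Since $\deg\mathcal{L} \ge 4g+1$, the system $|\mathcal{L}(-E)|$ has no base point. If $E''$ is a member of it avoiding $z$, then $E+E''$ and $E'+E''$ belong to $|\mathcal{L}|$. So $E=E'$ in $N$.

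Fix a point $o \neq z$. A linear system of degree $2g$ has no base point, so an effective divisor of degree $2g+1$ is equal in $N$ to $o$ plus an effective divisor. By induction, an effective divisor of degree $m \ge 2g$ is equal in $N$ to $(m-2g)o+E$ with $E$ effective of degree $2g$. Apply this to the zeros and to the poles of $\phi$, after adding $2g\,o$ to both. The two resulting divisors $E$ are linearly equivalent, hence equal in $N$.
\end{proof}

\subsection{Tests}

\begin{definition}
A \emph{test} is a homogeneous identity in $R$ of the form
\begin{equation}\label{equation:test}
h(u)^e\prod_j A_j=\eps^2\prod_j B_j,
\end{equation}
where $e \in \{0,1\}$, $u \in R_1$, the elements $\eps,A_j,B_j \in R_1$ are nonzero, and both products are nonempty.
\end{definition}

We choose finitely many tests of three types. They will determine the curve $Z$, the polynomial $h$, and the order of the roots at each collision, respectively.

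\smallskip
\textit{Type~1}. Let $(s_i)$ be a basis of $H^0(Z,\mathcal{M})$. For each $\eps$ in a basis of $R_1$ and all indices $i,j,k,l$, we take the test with $e=0$ and $u=0$ given by
\begin{equation*}
\eps\cdot\eps\cdot(s_is_j)\cdot(s_ks_l)=\eps^2\,(s_is_l)\cdot(s_ks_j).
\end{equation*}

\textit{Type~2}. Let $z \in Z$. Choose $\eps \in R_1$ not vanishing at $z$, and choose $n$ elements $u \in R_1$ whose values at $z$ are distinct and are not roots of $h$. Applying Lemma~\ref{lemma:factorization} to each $h(u)/\eps^2$, we get $n$ tests with $e=1$. On a Zariski neighborhood $U$ of $z$, the $n$ elements $u$ have distinct values and no $A_j$ vanishes. We cover $Z$ by finitely many such sets $U$ and take the corresponding tests.

\smallskip
\textit{Type~3}. Let $\kappa$ be a collision. Choose $q_{\kappa} \in R_1$ with value $c_{\kappa}$ at $z_{\kappa}$. The section $h(q_{\kappa})$ is nonzero, and $\mathcal{L}(-z_{\kappa})$ has no base point. So we can choose $\eps_{\kappa} \in R_1$ such that
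\begin{equation}\label{equation:collision}
\text{$\eps_{\kappa}$ has a simple zero at $z_{\kappa}$, and $h(q_{\kappa})$ is nonzero at its other zeros.}
\end{equation}
By (H), after multiplying $\eps_{\kappa}$ by a general constant, both sections $h(q_{\kappa} \pm 2\eps_{\kappa})$ vanish to order exactly two at $z_{\kappa}$. Lemma~\ref{lemma:factorization} then gives two tests with $e=1$ and
\begin{equation*}
(u,\eps)=(q_{\kappa} \pm 2\eps_{\kappa},\,\pm\eps_{\kappa}),
\end{equation*}
in which no $A_j$ vanishes at $z_{\kappa}$.

\section{From identities to picture deformations}\label{section:construction}

We realize each test by incidences among graphs of polynomials in $R[x]$. We also make sure that the unwanted intersection points of the graphs can be labeled without losing any part of $G$.

\subsection{Triangles}

We call a polynomial \emph{split} if it is a product of distinct factors $x-v$ with $v \in R_1$, or $h$ times such a product.

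\begin{definition}
Let $u,p,q,r$ be distinct collinear points of the affine space $R_1$, and write $u-v=m_v\eps$ for $v=p,q,r$, with $\eps \in R_1$ and $m_v \in \CC^{\ast}$. Let $\gamma \in \CC^{\ast}$, and let $W$ be a polynomial such that $(x-u)(x-p)(x-q)(x-r)W$ is split. The associated \emph{triangle} consists of the three polynomials
\begin{equation*}
\gamma W\,\frac{(x-q)(x-r)}{m_qm_r}, \qquad
\gamma W\,\frac{(x-p)(x-r)}{m_pm_r}, \qquad
\gamma W\,\frac{(x-p)(x-q)}{m_pm_q}.
\end{equation*}
\end{definition}

All three graphs pass through the point $Q=(u,\gamma W(u)\eps^2)$, which we call the \emph{apex}. The difference of the first two polynomials is a nonzero constant times $W(x-r)(x-u)$. Similarly, the other two differences are nonzero constant multiples of split polynomials.

For each test \eqref{equation:test}, choose constants $\alpha_j,\beta_j \in \CC^{\ast}$ and put
\begin{equation}\label{equation:test-points}
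p=u-\eps, \quad q=u-2\eps, \quad r=u-3\eps, \quad a_j=u-\alpha_jA_j, \quad b_j=u-\beta_jB_j.
\end{equation}
Each $a_j$ and $b_j$ moves on a line. So for general constants, the points $a_j$ and $b_j$ of all tests are distinct from each other and from the points $u,p,q,r$ of all tests. Put
\begin{equation*}
F=h\prod_{\text{tests}}\prod_j(x-a_j), \qquad k=\deg F.
\end{equation*}
The \emph{triangle of the test} is given by the points $u,p,q,r$ and
\begin{equation}\label{equation:test-triangle}
W=\frac{F\prod_j(x-b_j)}{h^e\prod_j(x-a_j)}, \qquad \gamma=\frac{\prod_j\alpha_j}{\prod_j\beta_j}.
\end{equation}
By \eqref{equation:test}, we have $\deg W=k-2$ and $\gamma W(u)\eps^2=F(u)$. So its apex lies on the graph of $F$. Its members are divisible by $h$ exactly when the test is of Type~1.

We will use further triangles to impose linear relations.

\begin{lemma}\label{lemma:rigid}
Every finite subset of $R_1$ is contained in a finite set $\mathcal{P}$ with the following properties. The set $\mathcal{P}$ spans the affine space $R_1$. It is a union of distinguished triples of distinct collinear points. Every function $\mathcal{P} \to \CC$ that is affine on each distinguished triple extends to an affine function on $R_1$.
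\end{lemma}

\begin{proof}
We may assume that the given set is nonempty. Let $v_0,\dotsc,v_N$ be a general affine frame. For each given point $p=p_N$, define $p_{i-1}$ inductively as the intersection of the line through $v_i$ and $p_i$ with the span of $v_0,\dotsc,v_{i-1}$. Then $p_0=v_0$. Take the triples $\{v_i,p_i,p_{i-1}\}$. A function that is affine on these triples is determined by its values on the frame.
\end{proof}

\subsection{The graphs of degree $k$}

For $f \neq f'$ in $R[x]$, put $\phi_{f,f'}=(f-f')/h$ if both $f$ and $f'$ are divisible by $h$. Put $\phi_{f,f'}=f-f'$ otherwise.

\begin{definition}
A finite set $\mathcal{F} \subset R[x]$ of homogeneous polynomials of degree $k$ is \emph{tame} if there are finitely many loops generating $\pi_1(Z)$ such that, for all $f \neq f'$ in $\mathcal{F}$,
\begin{enumerate}
\item the coefficient of $x^k$ in $f-f'$ is nonzero,
\item $h\phi_{f,f'}$ has only simple roots over each point of the loops,
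\item every root of $\phi_{f,f'}$ returns to itself along each loop.
\end{enumerate}
\end{definition}

\begin{proposition}\label{proposition:tame}
For suitable constants $\beta_j$, there are
\begin{enumerate}
\item a set $\mathcal{P}$ as in Lemma~\ref{lemma:rigid} containing $0$ and the points \eqref{equation:test-points} of all tests,
\item a tame set $\mathcal{F}$ consisting of $0$, $F$, the triangles of all tests, and one triangle with $\{p,q,r\}$ equal to each distinguished triple of $\mathcal{P}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The three conditions on a pair $f,f'$ are preserved under small changes of the loops and of the coefficients of $\phi_{f,f'}$. They hold whenever $f-f'$ is a nonzero constant multiple of a split polynomial and the loops avoid a certain finite set. In particular $\{0,F\}$ is tame.

We add the triangles one at a time, beginning with those of the tests of Type~1 and continuing with those of Types~2 and~3. Let $f$ be a member of the next triangle, and let its constant $\beta_1$ tend to zero. By \eqref{equation:test-triangle}, $\beta_1f$ tends to a nonzero constant multiple $f^0$ of a split polynomial, in which the root $b_1$ has become $u$. Hence
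\begin{equation*}
\beta_1(f-f') \to f^0
\end{equation*}
for every polynomial $f'$ already present. For Type~1, all these polynomials are divisible by $h$, and $\beta_1\phi_{f,f'} \to f^0/h$. For the other types, $f$ and $f^0$ are not divisible by $h$, and $\beta_1\phi_{f,f'} \to f^0$. In both cases the limit has distinct roots, all in $R_1$.

Move the loops slightly so that these roots and the roots of $h$ remain distinct along them. Then the pairs $f,f'$ satisfy the three conditions for a sufficiently small general $\beta_1$. After another small move of the loops, so do the three pairs inside the new triangle.

Once all tests have been added, the points \eqref{equation:test-points} are fixed, and we choose $\mathcal{P}$. For each distinguished triple $p,q,r$, choose a fourth point $u$ on its line, and let $W$ be a product of $k-2$ general factors $x-v$. We add these triangles by the same argument, with $1/\gamma$ in place of $\beta_1$.
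\end{proof}

\subsection{The lines and the singularity}

Let $Z' \to Z$ be the smallest Galois covering by a smooth projective curve over which all $\phi_{f,f'}$ factor into linear factors. Their leading coefficients are constants, so their roots are sections of $\mathcal{L}$ on $Z'$. Let $T_0$ be the germ at the vertex of the normal cone
\begin{equation*}
\Spec\bigoplus_{m \ge 0}H^0(Z',\mathcal{L}^m).
\end{equation*}

\begin{lemma}\label{lemma:Galois}
The Galois group of $h$ over the fraction field of $\OO_{T_0}$ is $G$. In particular, no $x_j$ belongs to $\OO_{T_0}$.
\end{lemma}

\begin{proof}
By tameness, the chosen loops avoid the branch points of $Z' \to Z$ and lift to closed loops on $Z'$. So $\pi_1(Z') \to \pi_1(Z)$ is surjective, and $\widetilde{Z} \times_Z Z'$ is connected. The normal cone over this curve is a $G$-covering of $T_0$ with a single point over the vertex, and $h$ has the roots $x_j$ on it.
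\end{proof}

We regard the members of $\mathcal{F}$ as functions on $\CC \times T_0$. An intersection point of two of their graphs is either one of the points
\begin{equation*}
P_j=(x_j,0) \qquad (j=1,\dotsc,n)
\end{equation*}
or a point $(\xi,\eta)$ with coordinates in the maximal ideal of $\OO_{T_0}$. For each point of the second kind we add a \emph{line}, that is, a function
\begin{equation*}
\eta+\mu(x-\xi),
\end{equation*}
where the slopes $\mu \in \CC^{\ast}$ are pairwise distinct. Let $(f_i)_{i \in I}$ be the list of the members of $\mathcal{F}$ and the lines, with $f_0=0$.

By the implicit function theorem, a line meets any other graph in exactly one point near the origin, and the coordinates of this point lie in $\OO_{T_0}$. For $i \in I$, put
\begin{equation*}
d_i=(x-\nu_i)\prod_{\xi}(x-\xi).
\end{equation*}
Here $\xi$ runs over the distinct $x$-coordinates of the points where $C_i$ meets the other graphs, and $\nu_i$ is an element of the maximal ideal of $\OO_{T_0}$ different from all of them.

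\begin{proposition}\label{proposition:model}
The pair $(f,d)$ is a picture deformation over $T_0$. The marked points $P_1,\dotsc,P_n$ lie on the same graphs, and the monodromy permutes them by $G$. Every other marked point is determined by the set of graphs through it.
\end{proposition}

\begin{proof}
The Weierstrass polynomial of $f_i-f_j$ has distinct roots, which occur among the $\xi$. So it divides $d_i/(x-\nu_i)$, and Definition~\ref{definition:arrangement} is satisfied. The roots of $d_i$ are distinct, so we have a picture deformation.

By Lemma~\ref{lemma:Galois}, no line passes through any $P_j$. So the graphs through $P_j$ are those of the members of $\mathcal{F}$ divisible by $h$. The same lemma gives the monodromy.

A marked point lying only on $C_i$ is the point over $x=\nu_i$. Every remaining marked point lies on a line and on another graph, and these two meet only once.
\end{proof}

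\section{The monodromy group}\label{section:monodromy}

Let $X$ be the central fiber of the picture deformation in Proposition~\ref{proposition:model}. By Proposition~\ref{proposition:rational}, it is rational with reduced fundamental cycle. Let $S$ be a component of $\Def(X)$ containing the image of a classifying map $T_0 \to \Def(X)$. In this section we prove:

\begin{theorem}\label{theorem:monodromy}
We have $\Gamma(S) \cong G$. As a representation of $G$, the space $H_2(M;\QQ)$ is the direct sum of $\{v \in \QQ^n \mid \sum v_j=0\}$ and a trivial representation.
\end{theorem}

\subsection{The picture deformation over the whole component}

The image of $T_0$ meets the smooth set $S^{\circ}$. So the classifying map lifts to the normalization $S^{\nu}$ of $S$. Put
\begin{equation*}
T=S^{\nu} \times T_0,
\end{equation*}
embed $T_0$ in $T$ as the graph of the lift, and pull the miniversal family back to $T$ by the first projection. By Proposition~\ref{proposition:extension}, this family is given by a picture deformation extending that of Proposition~\ref{proposition:model}. Replacing $y$ by $y-f_0$, we may still assume $f_0=0$.

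The set $T^{\circ}$ is the complement of a proper analytic subset in the connected normal space $S^{\circ} \times T_0$. So $\pi_1(T^{\circ}) \to \pi_1(S^{\circ})$ is surjective, and $\Gamma(S)$ is the image of $\Gamma=\Gamma_T$ in $\Aut H_2(M;\ZZ)$.

We name the marked points over $\widetilde{T}$ by their positions over a general point of $T_0$. The group $\Gamma$ preserves the set of graphs through each marked point. So, by Proposition~\ref{proposition:model}, it moves only $P_1,\dotsc,P_n$, and
\begin{equation}\label{equation:lower-bound}
G \subset \Gamma \subset \Sn.
\end{equation}

We write $\theta_j$ for the $x$-coordinate of $P_j$ on $\widetilde{T}$. If $v \in R_1$ and $(v,0)$ is a marked point, we write $\xi_v$ for its $x$-coordinate. This applies to every $v \in \mathcal{P}$. Only differences of coordinates occur below, so we subtract $\xi_0$ from all of them and assume $\xi_0=0$.

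\begin{lemma}\label{lemma:triangle}
For each triangle in $\mathcal{F}$ with apex $Q$, there is a nonzero germ $\widehat{\eps}$ on $\widetilde{T}$ such that
\begin{equation}\label{equation:linear}
\xi_Q-\xi_v \sim m_v\widehat{\eps}, \qquad \xi_v-\xi_{v'} \sim (m_{v'}-m_v)\widehat{\eps}
\end{equation}
for $v \neq v'$ in $\{p,q,r\}$. For the triangle of a test, put $\widehat{A}_j=(\xi_Q-\xi_{a_j})/\alpha_j$ and $\widehat{B}_j=(\xi_Q-\xi_{b_j})/\beta_j$. Then
\begin{equation}\label{equation:test-on-T}
\prod_{j=1}^{n}(\xi_Q-\theta_j)^e\,\prod_j\widehat{A}_j \sim \widehat{\eps}^{\,2}\prod_j\widehat{B}_j.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemma:relation} to $Q$ and two members of the triangle. The common factors on the two sides are nonzero at a general point of $T_0$, so we may cancel them in the domain $\OO_{\widetilde{T}}$. We get
\begin{equation*}
(\xi_Q-\xi_p)/m_p \sim (\xi_Q-\xi_q)/m_q \sim (\xi_Q-\xi_r)/m_r.
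\end{equation*}
Let $\widehat{\eps}$ be the first of these germs. The second relation in \eqref{equation:linear} follows by subtraction, since the $m_v$ are distinct.

For a test, apply Lemma~\ref{lemma:relation} to $F$ and one member of the triangle. After cancelling the common factors displayed in \eqref{equation:test-triangle}, we get \eqref{equation:test-on-T}.
\end{proof}

\subsection{A space of configurations}

We record the positions of the marked points up to scale, together with a magnified picture at each collision. This is in the spirit of the screens of Fulton--MacPherson~\cite{FM-1994}. Put
\begin{equation*}
Y=\PP(\CC^{\mathcal{P}} \times \CC^n) \times (\PP^1)^{\mathcal{K} \times \{1,\dotsc,n\}}.
\end{equation*}
The group $\Sn$ acts on $Y$ through the index $j \in \{1,\dotsc,n\}$. Define
\begin{align*}
\psi \colon \widetilde{Z} &\to Y, & \psi&=\bigl([v:x_j],\,\lambda_{\kappa,j}\bigr), & \lambda_{\kappa,j}&=\frac{x_j-q_{\kappa}}{\eps_{\kappa}},\\
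\Psi \colon \widetilde{T}^{\circ} &\to Y, & \Psi&=\bigl([\xi_v:\theta_j],\,\widehat{\lambda}_{\kappa,j}\bigr), & \widehat{\lambda}_{\kappa,j}&=\frac{\theta_j-\xi_{q_{\kappa}}}{\xi_{q_{\kappa}+\eps_{\kappa}}-\xi_{q_{\kappa}}},
\end{align*}
where $v$ runs over $\mathcal{P}$. The points $q_{\kappa}$ and $q_{\kappa}+\eps_{\kappa}$ belong to $\mathcal{P}$ because both tests of $\kappa$ have $\{p,q,r\}=\{q_{\kappa},q_{\kappa} \pm \eps_{\kappa}\}$. The map $\psi$ is a morphism since $\widetilde{Z}$ is a smooth curve. It is $G$-equivariant, and $\Psi$ is $\Gamma$-equivariant.

\begin{lemma}\label{lemma:separation}
Every point of $\psi(\widetilde{Z})$ has trivial stabilizer in $\Sn$. The compact sets $\sigma\psi(\widetilde{Z})$, for $\sigma \in \Sn/G$, are pairwise disjoint.
\end{lemma}

\begin{proof}
Suppose that $\sigma$ fixes $\psi(\widetilde{z})$ and that $\sigma(i)=j \neq i$. The coordinates indexed by $\mathcal{P}$ are fixed by $\sigma$ and are not all zero. So $x_i(\widetilde{z})=x_j(\widetilde{z})$, which defines a collision $\kappa$. By \eqref{equation:collision} and (H), both $\lambda_{\kappa,i}$ and $\lambda_{\kappa,j}$ are finite at $\widetilde{z}$, and their difference $(x_i-x_j)/\eps_{\kappa}$ is nonzero there. This is a contradiction.

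Now suppose that $\sigma\psi(\widetilde{z})=\psi(\widetilde{z}')$. Since $\mathcal{P}$ spans $R_1$ and $\mathcal{L}$ is very ample, $\widetilde{z}$ and $\widetilde{z}'$ have the same image in $Z$. So $\widetilde{z}'=\sigma'\widetilde{z}$ with $\sigma' \in G$, and $\sigma=\sigma'$ by the first assertion.
\end{proof}

\subsection{Limits of configurations}

\begin{proposition}\label{proposition:limits}
If a sequence in $\widetilde{T}^{\circ}$ tends to the origin and its image under $\Psi$ converges, then the limit lies in $\Sn\cdot\psi(\widetilde{Z})$.
\end{proposition}

\begin{proof}
All limits below are taken along the sequence. We may pass to subsequences and renumber the $\theta_j$. If $\phi \sim \phi'$, then the unit relating them tends to $1$.

\smallskip
\textit{Step~1. Linear relations.} Put $\rho=\max_{v \in \mathcal{P}}|\xi_v|$. It is positive because distinct marked points of $C_0$ have distinct $x$-coordinates. We may assume that $\xi_v/\rho$ has a limit $\ell(v)$ for each $v \in \mathcal{P}$. By \eqref{equation:linear}, $\ell$ is affine on each distinguished triple. Also $\ell(0)=0$. So $\ell$ extends to a nonzero linear form on $R_1$ by Lemma~\ref{lemma:rigid}.

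For a test, \eqref{equation:linear} gives $\widehat{\eps} \sim \xi_p-\xi_q \sim \xi_Q-\xi_p$. Together with \eqref{equation:test-points}, this yields
\begin{equation}\label{equation:first-order}
\widehat{\eps}/\rho \to \ell(\eps), \quad \xi_Q/\rho \to \ell(u), \quad \widehat{A}_j/\rho \to \ell(A_j), \quad \widehat{B}_j/\rho \to \ell(B_j).
\end{equation}

\smallskip
\textit{Step~2. The point of $Z$.} Choose $\eps$ in the given basis of $R_1$ with $\ell(\eps) \neq 0$. For the tests of Type~1, \eqref{equation:test-on-T} and \eqref{equation:first-order} give
\begin{equation*}
\ell(s_is_j)\,\ell(s_ks_l)=\ell(s_is_l)\,\ell(s_ks_j).
\end{equation*}
The products $s_is_j$ span $R_1$. So the symmetric matrix $(\ell(s_is_j))$ has rank one, and we write it as $(\zeta_i\zeta_j)$. Every quadric containing $Z$ vanishes at $(\zeta_i)$, so this vector represents a point $z \in Z$. Thus $\ell$ is evaluation at $z$ in some trivialization of $\mathcal{L}|_z$. We use this trivialization from now on, and we fix a point $\widetilde{z} \in \widetilde{Z}$ over $z$.

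\smallskip
\textit{Step~3. The roots of $h$.} Consider the monic polynomials $H(x)=\prod_j(x-\theta_j/\rho)$. Take the $n$ tests of Type~2 belonging to a set $U$ that contains $z$. No $A_j$ vanishes at $z$, so \eqref{equation:test-on-T}, \eqref{equation:first-order} and \eqref{equation:test} give
\begin{equation*}
H(\xi_Q/\rho) \to h(u)(z).
\end{equation*}
The $n$ nodes $\xi_Q/\rho$ tend to the distinct numbers $u(z)$. By Lagrange interpolation, $H$ tends to the polynomial $h$ over $z$. Hence we may assume that
\begin{equation}\label{equation:roots}
\theta_j/\rho \to x_j(\widetilde{z}) \qquad (j=1,\dotsc,n).
\end{equation}
So the first component of $\Psi$ tends to that of $\psi(\widetilde{z})$.

\smallskip
\textit{Step~4. The collisions.} After division by $\rho$, the numerator and the denominator of $\widehat{\lambda}_{\kappa,j}$ tend to $x_j(\widetilde{z})-q_{\kappa}(z)$ and $\eps_{\kappa}(z)$. If these are not both zero, then $\widehat{\lambda}_{\kappa,j} \to \lambda_{\kappa,j}(\widetilde{z})$ in $\PP^1$. By \eqref{equation:collision}, they are both zero only if $z=z_{\kappa}$ and $x_j(\widetilde{z})=c_{\kappa}$.

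So let $\kappa$ be a collision with $z_{\kappa}=z$, and let $i,j$ be the two indices with $x_i(\widetilde{z})=x_j(\widetilde{z})=c_{\kappa}$. Put $\delta=\xi_{q_{\kappa}+\eps_{\kappa}}-\xi_{q_{\kappa}}$. For the two tests of Type~3 belonging to $\kappa$, \eqref{equation:linear} gives $\widehat{\eps} \sim \pm\delta$ and
\begin{equation*}
\omega_{\pm}:=(\xi_Q-\xi_{q_{\kappa}})/\delta \to \pm 2.
\end{equation*}
Again no $A_j$ vanishes at $z$. So \eqref{equation:test-on-T} gives
\begin{equation*}
\frac{\prod_{l=1}^{n}(\xi_Q-\theta_l)}{\delta^2\rho^{n-2}} \to \frac{\prod B_l(z)}{\prod A_l(z)}=\left(\frac{h(q_{\kappa} \pm 2\eps_{\kappa})}{\eps_{\kappa}^2}\right)(z).
\end{equation*}
For $l \neq i,j$, the factor $(\xi_Q-\theta_l)/\rho$ tends to $c_{\kappa}-x_l(\widetilde{z})$, which is nonzero by (H). Dividing by these factors, we obtain
\begin{equation*}
(\omega_{\pm}-\widehat{\lambda}_{\kappa,i})(\omega_{\pm}-\widehat{\lambda}_{\kappa,j}) \to \bigl(\pm 2-\lambda_{\kappa,i}(\widetilde{z})\bigr)\bigl(\pm 2-\lambda_{\kappa,j}(\widetilde{z})\bigr).
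\end{equation*}
A monic quadratic polynomial depends continuously on its values at two distinct nodes. So the unordered pair $\{\widehat{\lambda}_{\kappa,i},\widehat{\lambda}_{\kappa,j}\}$ tends to $\{\lambda_{\kappa,i}(\widetilde{z}),\lambda_{\kappa,j}(\widetilde{z})\}$. After passing to a subsequence and exchanging $\theta_i$ and $\theta_j$ if necessary, the ordered pairs converge as well.

This exchange preserves \eqref{equation:roots}, and hence the limits obtained at the beginning of this step. Different collisions over $z$ involve disjoint pairs of indices, so we can treat them independently. After all these exchanges, $\Psi$ tends to $\psi(\widetilde{z})$.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{theorem:monodromy}]
Let $V$ run over a decreasing basis of connected neighborhoods of the origin in $\widetilde{T}$, and put
\begin{equation*}
\Lambda=\bigcap_V\overline{\Psi(V \cap \widetilde{T}^{\circ})} \subset Y.
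\end{equation*}
Since $\widetilde{T}$ is normal, each $V \cap \widetilde{T}^{\circ}$ is connected. So $\Lambda$ is a decreasing intersection of nonempty compact connected sets, and it is nonempty and connected. It is also $\Gamma$-invariant.

By Proposition~\ref{proposition:limits} and Lemma~\ref{lemma:separation}, $\Lambda$ lies in exactly one of the sets $\sigma\psi(\widetilde{Z})$. Therefore $\Gamma \subset \sigma G\sigma^{-1}$. Comparing orders with \eqref{equation:lower-bound}, we get $\Gamma=G$.

The points $P_j$ lie on the same graphs. So, by \eqref{equation:homology}, the classes $E_{P_i}-E_{P_j}$ belong to $H_2(M;\ZZ)$. The group $G$ acts faithfully on their span and trivially on the quotient of $H_2(M;\ZZ)$ by that span. Both assertions follow.
\end{proof}

\section{One-parameter smoothings and vanishing cycles}\label{section:arcs}

We show that no part of the group $G$ is visible on a one-parameter smoothing. We keep the notation of Section~\ref{section:monodromy}.

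\begin{theorem}\label{theorem:extension}
Let $S^{\sharp} \to S$ be a resolution that is an isomorphism over $S^{\circ}$. Then the local system $H_2(M;\ZZ)$ extends to $S^{\sharp}$. Consequently, for every holomorphic disk $\Delta \to S$ that maps $\Delta \setminus \{0\}$ into $S^{\circ}$, the monodromy on $H_2(M;\ZZ)$ around $0$ is trivial.
\end{theorem}

\begin{proof}
Let $\widehat{T} \subset \widetilde{T} \times Y$ be the closure of the graph of the meromorphic map $\Psi$. It is proper over $T$, and its fiber over the origin is $\Lambda$. By Lemma~\ref{lemma:separation}, $\Gamma$ acts freely on $\Lambda$. So it acts freely on $\widehat{T}$ after shrinking $T$. Thus the covering $\widetilde{T}^{\circ} \to T^{\circ}$ extends to an unramified covering of the proper modification $\widehat{T}/\Gamma$ of $T$.

The kernel of $\pi_1(S^{\circ}) \to \pi_1(S^{\sharp})$ is normally generated by meridians of the divisors in $S^{\sharp} \setminus S^{\circ}$. Represent such a meridian by the boundary of a small general transverse disk. Together with a general point of $T_0$, it gives a disk in $T$ whose punctured disk lies in $T^{\circ}$. By properness this disk lifts to $\widehat{T}/\Gamma$. So the meridian acts trivially, which proves the first assertion. The second follows because $\Delta \to S$ lifts to $S^{\sharp}$.
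\end{proof}

\begin{corollary}\label{corollary:no-RDP}
The lattice $H_2(M;\ZZ)$ contains the negative definite root lattice $A_{n-1}$, but no fiber over $S$ has a rational double point.
\end{corollary}

\begin{proof}
The classes $E_{P_i}-E_{P_j}$ span a copy of $A_{n-1}$ by Proposition~\ref{proposition:Milnor-fiber}.

Suppose that a fiber over $S$ has a rational double point. By openness of versality, we can deform this point to a node and smooth all other singular points without leaving $S$. A general one-parameter smoothing of the node then acts by the Picard--Lefschetz reflection in a class of square $-2$. This reflection is nontrivial, which contradicts Theorem~\ref{theorem:extension}.
\end{proof}

\end{document}
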